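# A Sublinear Mixing Time for the Reflected Burnside Process on Integer Partitions

Claude

*Autonomous unpublished manuscript*

## Abstract

The Burnside process is a data augmentation algorithm that can be used to draw a uniformly distributed partition of $n$. Diaconis and Howes modified it by transposing the partition between steps. Their *reflected* process performs very well in simulations, but no speed-up has been proved. It is shown here that, for every $\delta>0$, the reflected process converges from every starting state in $O(n^{1/2+\delta})$ steps, in both total variation and chi-square distance. The unreflected process requires at least order $n$ and order $n^{3/2}$ steps, respectively, so reflection gives a polynomial acceleration. The main tool is a *hybrid scan* sampler, in the sense of Backlund, Hobert, Jung and Khare, which refreshes the entire latent permutation and then updates one randomly chosen cycle. This simpler chain satisfies an entropy inequality away from a set of traps, and the reflection, viewed as a sandwich step, is shown to neutralize those traps. The logarithmic mixing time that the simulations suggest is not established.

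## 1 Introduction

Let $\mathsf P_n$ denote the set of partitions of $n$, let $p(n)=|\mathsf P_n|$, and suppose that the target is the uniform distribution $\pi_n$ on $\mathsf P_n$. The symmetric group provides natural latent data for this problem. Let $(X,Z)$ be uniform on the set of commuting pairs in $S_n$. For each $\lambda\in\mathsf P_n$, there are exactly $n!$ such pairs in which $X$ has cycle type $\lambda$. Hence, the type of $X$ has law $\pi_n$, and each permutation is conditionally uniform on the centralizer of the other.

Let $K(\lambda,\cdot)$ be the law of the type of $Z$ given that $X$ has type $\lambda$. The matrix $K$ is symmetric, and $K^2$ is the corresponding data augmentation (DA) algorithm. The chain driven by $K$ is the *Burnside process* of Jerrum (1993), specialized to $S_n$ acting on itself by conjugation.

A simple example shows what can go wrong. If $n$ is prime, then an $n$-cycle commutes only with its own powers, all but one of which are $n$-cycles. So the chain started at the partition $(n)$ waits about $n$ steps before moving. On the other hand, the transpose of $(n)$ is $(1,\dots,1)$, from which the chain jumps at once to the type of a uniform permutation. Let $T$ denote transposition of partitions, and also the associated permutation matrix. Diaconis and Howes (2025) proposed the *reflected Burnside process*, which has transition matrix $TK$. If the current state is $\lambda$, it moves as follows.

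---
Iteration $t+1$ of the reflected Burnside process:

1. Take any permutation $X$ of type $T\lambda$.
2. Draw $Z$ uniformly from the centralizer of $X$, and move to the type of $Z$.
---

The order of the two operations is immaterial, since $KT=T(TK)T$. Note also that $(TK)^2=T(KTK)$, and that $KTK$ is a *sandwich algorithm* (Hobert and Marchev, 2008) whose extra move transposes the type of the latent permutation.

Diaconis and Howes report that about 50 iterations appear to suffice for $n=10^{10}$, and they leave the analysis of the mixing time open. Diaconis, Lin and Ram (2025) also record that no explicit rate has been proved for this application. Rates are available for other Burnside processes, including those on binary strings (Diaconis and Zhong, 2023), set partitions (Paguyo, 2022) and CA groups (Rahmani, 2022). However, Burnside processes can be exponentially slow (Goldberg and Jerrum, 2002). General theory does not decide whether reflection helps. Sandwich theory shows only that $KTK$ is no worse than $K^2$, and the results of Chatterjee and Diaconis (2020) on deterministic jumps require an expansion property of the jump. In this paper, we prove that reflection does help, by a power of $n$.

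The idea that we borrow comes from Backlund, Hobert, Jung and Khare (2018). Their *hybrid scan* sampler redraws all of the latent data, but only one randomly selected block of the parameter. The resulting chain is reversible, and can be much easier to analyze than one that updates every block. We use a hybrid scan purely as a device for analysis, and we let the latent permutation determine the blocks. A Burnside step typically rearranges many parts at once, whereas our hybrid scan only exchanges a group of equal parts for ones, or the reverse.

The main theorem is stated in Section 2. The hybrid scan sampler is constructed in Section 3, and the effect of the reflection is the subject of Section 4. Section 5 discusses what remains open. The entropy inequality and the main theorem are proved in the two appendices.

## 2 Convergence Rates With and Without Reflection

For a chain with transition matrix $P$, define
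$$
\chi^2_\lambda(t)=\sum_{\nu\in\mathsf P_n}\frac{\big(P^t(\lambda,\nu)-\pi_n(\nu)\big)^2}{\pi_n(\nu)} .
$$
The total variation distance after $t$ steps is at most $\frac12\sqrt{\chi^2_\lambda(t)}$. Here is our main result.

**Theorem 1.** *For each $\delta>0$, there is a constant $C_\delta$ such that, for all $n\ge2$ and all $\lambda\in\mathsf P_n$, the reflected Burnside process satisfies*
$$
\chi^2_\lambda(t)\le\exp\Big\{-\frac{t}{C_\delta\, n^{1/2+\delta}}\Big\}\qquad\text{whenever } t\ge C_\delta\, n^{1/2+\delta}.
$$
*Moreover, every eigenvalue of $TK$ on the mean-zero functions has modulus at most $1-(C_\delta n^{1/2+\delta})^{-1}$.*

We now fix some notation. Throughout, $\theta\in(0,1/20]$ is fixed, and $c$ and $C$ denote positive constants that may depend on $\theta$ and may change from line to line. Put $H=1+\log n$. We write $\varphi$ for Euler's function, $d(k)$ and $\sigma(k)$ for the number and the sum of the divisors of $k$, and $\zeta=\sum_j j^{-2}$. The following classical facts will be used:
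$$
d_*:=\max_{l\le n}d(l)=n^{o(1)},\qquad \frac{l}{\varphi(l)}\le C\log(2l),\qquad \sum_{j\le a}\sigma(j)=\frac{\zeta a^2}{2}+O(a\log 2a),\qquad \sum_{j\le a}\sigma(j)\le a^2 .
$$
We also need the bound $p(m)\le e^{3\sqrt m}$ and the formula of Hardy and Ramanujan (1918),
$$
p(m)=\frac{e^{2\sqrt{\zeta m}}}{4\sqrt3\,m}\big(1+O(m^{-1/2})\big).\tag{1}
$$
Since $2\sqrt\zeta>2$, it follows from (1) that $p(m)e^{-2\sqrt m}$ is within constant factors of an increasing sequence. Hence, for $0\le k\le m$,
$$
\frac{p(m-k)}{p(m)}\le Ce^{-2(\sqrt m-\sqrt{m-k})}\le Ce^{-k/\sqrt m}.\tag{2}
$$

Partitions are regarded as multisets, and $+$ denotes their union. Let $a_l=a_l(\lambda)$ be the number of parts equal to $l$. Let $N(\lambda)$ be the number of parts, let $\lambda_{\max}$ be the largest part, and put
$$
M(\lambda)=\max_l\, l\,a_l(\lambda).
$$
Transposition interchanges $N(\lambda)$ and $\lambda_{\max}$. A partition of $m$ has at most $\sqrt{2m}$ distinct part sizes.

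The centralizer of a permutation is a product of wreath products, which leads to the following description of $K$ (Diaconis and Tung, 2024; Diaconis and Howes, 2025).

---
One step of $K$ from $\lambda$:

1. Independently for each $l$, draw a uniform permutation of $a_l$ objects.
2. For each of its cycles, of length $j$ say, draw $U$ uniformly from $\{1,\dots,l\}$, put $\Gamma=\gcd(U,l)$, and output $\Gamma$ parts of size $lj/\Gamma$.
---

Note that $E\Gamma=\sum_{e\mid l}e\,\varphi(l/e)/l\le d_*$. The next result is the example from the Introduction, adapted to general $n$. It is elementary, and is included for comparison with Theorem 1.

**Proposition 1.** *For large $n$, the matrix $K$ has a second eigenvalue of at least $1-3/n$. There is a starting state from which its total variation distance exceeds $1/2$ for $t\le n/8$, and $\chi^2_\lambda(t)>1$ for $t\le cn^{3/2}$.*

*Proof.* Choose a prime $r\in(n/2,n]$, and let $A$ be the set of partitions having a part equal to $r$. By (2), $\pi_n(A)\le Ce^{-\sqrt n/2}$. From any state in $A$, the chain stays in $A$ with probability at least $1-1/r\ge1-2/n$. Using $1_A$ as a test function gives the eigenvalue bound. For $\lambda\in A$, put $s=(1-2/n)^t-\pi_n(A)$. The total variation distance is at least $s$, and $\chi^2_\lambda(t)\ge s^2/\pi_n(A)$ when $s>0$. The remaining claims follow. ∎

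**Remark 1.** Reflection therefore reduces the relaxation time and the total variation mixing time from at least order $n$ to at most $n^{1/2+o(1)}$. It reduces the chi-square mixing time from at least order $n^{3/2}$ to at most $n^{1/2+o(1)}$.

## 3 A Hybrid Scan Sampler for Commuting Permutations

Let $\|\cdot\|$ be the norm of $L^2(\pi_n)$, and write $f(X)$ for the value of $f$ at the type of $X$. Define
$$
\mathcal E(f)=\|f\|^2-\|Kf\|^2=E\big[\big(f(X)-(Kf)(Z)\big)^2\big].\tag{3}
$$
This is the Dirichlet form of $K^2$. Thus, $\sqrt{\mathcal E}$ is a seminorm that vanishes on constants, $\mathcal E(f)\le\|f\|^2$, and $\mathcal E(f_\pm)\le\mathcal E(f)$.

For $l\mid k$, let $\langle l,k\rangle$ be the *rectangle* consisting of $k/l$ parts equal to $l$, so that its size is $k$. Define
$$
\Delta_{k,l}\,g(\nu)=g(\nu+\langle l,k\rangle)-g(\nu+\langle 1,k\rangle),
\qquad
Q(g)=\frac1{p(n)}\sum_{k\le n}\sum_{l\mid k}\frac lk\sum_{\nu\in\mathsf P_{n-k}}\big(\Delta_{k,l}\,g(\nu)\big)^2 .
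$$
Finally, put
$$
L=n^{1/2+\theta/4},\qquad \mathsf G=\{\lambda\in\mathsf P_n: M(\lambda)\le L\}.
$$

Call a cycle of $Z$ *closed* if $X$ maps it to itself. On a closed cycle of length $k$, we have $X=Z^u$ for a unique $u\in\mathbb Z/k\mathbb Z$. The type of $X$ on this cycle is $\langle l,k\rangle$, where $l$ is the order of $u$, and each $l\mid k$ arises from $\varphi(l)$ values of $u$.

Give a closed cycle weight $1$ if $u=0$, and weight $1/k$ otherwise. Call it *free* if the other closed cycles have total weight at most $4H$. The free cycles are our blocks.

---
One iteration of the hybrid scan sampler:

1. Draw $Z$ uniformly from the centralizer of $X$.
2. Make at most one of the following changes: on a free cycle of length $k$, replace the exponent $u=0$ by a given $u\ne0$, or replace $u\neq0$ by $0$. Each such change has probability $1/(5Hk)$. Call the result $X'$.
---

If some cycle is free, then the total weight is at most $5H$, so these probabilities add up to at most one. Changing the exponent on a cycle does not affect whether that cycle is free. Hence, step 2 is a symmetric Markov kernel on the centralizer of $Z$.

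**Proposition 2.** *If $g$ vanishes off $\mathsf G$, then $Q(g)\le CLH^2\,\mathcal E(g)$.*

*Proof.* Fix $k$, $u$ and $\nu\in\mathsf P_{n-k}$. Consider commuting pairs with a marked closed cycle of length $k$ and exponent $u$, such that $X$ has type $\nu$ off that cycle. Their number is
$$
\binom nk(k-1)!\,(n-k)!=\frac{n!}{k}.\tag{4}
$$
Among these marked pairs, the restriction of $(X,Z)$ to the other $n-k$ points is a uniform commuting pair with $X$ of type $\nu$.

Now apply (4) on any number $m\le n$ of points. Given the type of $X$, the expected number of closed cycles with prescribed $k$ and $u$ is at most $1/k$. So the expected total weight is at most $\sum_{k\le n}2/k\le2H$. By Markov's inequality, the marked cycle is free in at least half of the cases counted in (4).

There are $n!\,p(n)$ commuting pairs in all, and each change can occur in either direction. Therefore,
$$
\tfrac12E\big[(g(X)-g(X'))^2\big]\ge\frac1{10H\,p(n)}\sum_{k\le n}\sum_{l\mid k}\frac{\varphi(l)}{k^2}\sum_\nu\big(\Delta_{k,l}\,g(\nu)\big)^2 .
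$$
Since $(X',Z)$ has the same law as $(X,Z)$, (3) shows that the left-hand side is at most $2\mathcal E(g)$. The terms with $k>L$ vanish, because both arguments of $g$ then lie outside $\mathsf G$. For $k\le L$, we have $l/k\le CLH\varphi(l)/k^2$. ∎

What we gain from the hybrid scan is that its moves make sense whatever other parts are present. In particular, they survive when we condition on some of the parts. This leads to the following result, which is proved in Appendix A. We write $\mathrm{KL}$ for relative entropy.

**Proposition 3.** *Let $g\ge0$ be nonzero and vanish off $\mathsf G$, and put $\mu=g^2\pi_n/\|g\|^2$. Then, for large $n$,*
$$
\mathrm{KL}(\mu\,\|\,\pi_n)\le Cn^{5\theta}\,\frac{Q(g)}{\|g\|^2}+\frac12 .
$$

## 4 The Effect of the Sandwich Step

The two preceding results concern only functions supported on $\mathsf G$, and the trap in Proposition 1 lies outside $\mathsf G$. We now show that a function which decays slowly under the *reflected* process must be concentrated on $\mathsf G$. The reason is that $K$ rarely produces a partition with many parts, while $T$ turns a large part into many parts.

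**Proposition 4.** *Let $J=1+\lceil64/\theta\rceil$. Given $f_0$, define $f_{i+1}=TKf_i$. Then, for large $n$,*
$$
\|f_0\,1_{\mathsf G^c}\|^2\le16\big(\|f_0\|^2-\|f_J\|^2\big)+24n^{-2}\|f_0\|^2 .
$$
*In particular, taking $f_0\equiv1$, we have $\pi_n(\mathsf G^c)\le24n^{-2}$.*

*Proof.* Let $\lambda'\sim K(\lambda,\cdot)$, and let $y\ge y_0:=n^{1/2+\theta/8}$. We need three facts about a single step.

(a) *For every $\lambda$, $P(N(\lambda')>y)\le n^{-\theta/16}$.* Indeed, a uniform permutation of at most $n$ objects has at most $H$ cycles on average. So $EN(\lambda')\le\sqrt{2n}\,Hd_*=n^{1/2+o(1)}$, and Markov's inequality applies.

(b) *If $\lambda_{\max}\le y$, then $P(N(\lambda')>y\log^2n)\le n^{-2}/2$.* The number of cycles of a uniform permutation is a sum of independent Bernoulli variables, and each cycle yields $\Gamma\le y$ parts. Thus, $N(\lambda')$ is a sum of independent variables with values in $[0,y]$, and its mean is at most $y$. It follows that $Ee^{N(\lambda')/y}\le e^2$, which gives the claim.

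(c) *If $\lambda\notin\mathsf G$, then $P(\lambda'_{\max}>L/(4d_*))\ge1/4$.* Choose $l$ with $la_l>L$. The cycle containing a given one of the $a_l$ objects has length $j$ uniform on $\{1,\dots,a_l\}$. The events $j\ge a_l/2$ and $\Gamma\le2d_*$ are independent, and each has probability at least $1/2$.

Now define
$$
e_i(y)=\big\|(Kf_i)\,1_{\{\lambda_{\max}>y\}}\big\|^2=\big\|f_{i+1}\,1_{\{N>y\}}\big\|^2\le\|f_0\|^2 .
$$
Using (3) and conditioning on $Z$, and then applying (a) and (b), we obtain
$$
\begin{aligned}
e_i(y\log^2n)&\le2\mathcal E(f_{i+1})+2E\big[(Kf_{i+1})(Z)^2\,P\big(N(X)>y\log^2n\mid Z\big)\big]\\
&\le2\mathcal E(f_{i+1})+2n^{-\theta/16}e_{i+1}(y)+n^{-2}\|f_0\|^2 .
\end{aligned}
$$
We iterate this $J-1$ times. For large $n$, we have $(2n^{-\theta/16})^{J-1}\le n^{-2}$ and $y_0\log^{2J}n\le L/(4d_*)$. Hence,
$$
e_0\big(L/(4d_*)\big)\le2\sum_{i=1}^{J-1}\mathcal E(f_i)+3n^{-2}\|f_0\|^2 .
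$$
By (c) and (3),
$$
\|f_01_{\mathsf G^c}\|^2\le4E\big[f_0(X)^2\,1\{Z\text{ has a cycle longer than }L/(4d_*)\}\big]\le8\mathcal E(f_0)+8e_0\big(L/(4d_*)\big).
$$
Finally, $T$ is an isometry, so $\sum_{i<J}\mathcal E(f_i)=\|f_0\|^2-\|f_J\|^2$. ∎

## 5 Discussion

We have shown that the reflected Burnside process is polynomially faster than the process on which it is based. The hybrid scan handles the partitions in $\mathsf G$, and the sandwich step handles the rest. The constants are not explicit, and the result concerns this particular chain. Efficient exact samplers for $\pi_n$ are available by other means (Arratia and DeSalvo, 2016).

Theorem 1 falls short of explaining why a few dozen iterations work in practice. We expect the true mixing time to be of order $\log n$, but we have not proved this. Our method cannot go below order $\sqrt n$, because the hybrid scan alters only one block per iteration. In the other direction, a bounded number of steps is not enough.

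**Proposition 5.** *For large $n$, the reflected process started at $(n)$ is at total variation distance at least $1/2$ from $\pi_n$ for $t\le c\log n/\log\log n$.*

*Proof.* Since $N\le HM$, we have $M(T\lambda)\ge\lambda_{\max}/H$. Follow a part size $l$ that attains $M(T\lambda)$, as in (c) above. The next state has a part of size at least $(\lambda_{\max}/H)(j/a_l)/\Gamma$. Here $E\log(a_l/j)\le1$, and
$$
E\log\Gamma\le2\sum_{r\mid l,\ r\text{ prime}}\frac{\log r}{r}\le C\log\log n .
$$
So, after $t$ steps, $E\log(n/\lambda_{\max})\le Ct\log\log n$. By Markov's inequality, $\lambda_{\max}>n^{3/4}$ with probability at least $3/4$ when $c$ is small. This event has $\pi_n$-probability at most $24n^{-2}$. ∎

# Appendices

## A Proof of Proposition 3

We adapt the martingale method of Lu and Yau (1993), revealing the partition in the order used by the sampler of Nijenhuis and Wilf (1978). For every $\lambda\in\mathsf P_m$,
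$$
\sum_{\langle l,k\rangle\subset\lambda}l=\sum_l l\,a_l=m.\tag{5}
$$
A *deletion* selects a rectangle $\langle l,k\rangle\subset\lambda$ with probability $l/m$, and removes it. If $\lambda$ is uniform, then, given the selected rectangle, the remainder is uniform on $\mathsf P_{m-k}$.

Let $g\ge0$ be a function on $\mathsf P_m$ with $\sum_\lambda g(\lambda)^2=1$, and let $\mu=g^2$. Define
$$
x(l,k)=\mu\big(\langle l,k\rangle\subset\lambda\big),\qquad q(k)=\frac{p(m-k)}{p(m)},\qquad D=\sum_{k\le m}\sum_{l\mid k}l\sum_{\nu\in\mathsf P_{m-k}}\big(\Delta_{k,l}\,g(\nu)\big)^2 .
$$
By (5), $D\le2(m+m^2)$. The relative entropy between the laws of the deleted rectangle under $\mu$ and under $\pi_m$ is
$$
\kappa=\sum_{k\le m}\sum_{l\mid k}\frac lm\Big[x(l,k)\log\frac{x(l,k)}{q(k)}-x(l,k)+q(k)\Big].
$$
Put $R=m^{1/2+\theta}$ and $b=\mu(M>R)$. Let $\rho\in(0,1)$ solve $m(1-\rho)^2=\zeta\rho$. Then $\log(1/\rho)=\sqrt{\zeta/m}+O(m^{-3/2})$, so (1) yields
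$$
q(k)=\rho^k\big(1+O(m^{2\theta-1/2})\big),\qquad k\le R.\tag{6}
$$

Our first lemma uses Stein's method to show that the number of ones is nearly geometric when $D$ is small. Write $x_k=\mu(a_1\ge k)=x(1,k)$, with $x_0=1$.

**Lemma 1.** *For large $m$,*
$$
h:=\max_{0\le k\le R}\big(\sqrt{x_k}-\rho^{k/2}\big)^2\le Cm^{2\theta-1}(D+\log^2m)+Cm^3b .
$$

*Proof.* Assume that $h>0$, and let $k\ge1$ attain the maximum. Define $\psi(-1)=0$ and
$$
\psi(a)=\begin{cases}-\dfrac{\rho^{k-a}+\rho^{k+a+1}}{1+\rho},&0\le a<k,\\[2ex] \dfrac{\rho^{a-k+1}-\rho^{a+k+1}}{1+\rho},&a\ge k.\end{cases}
$$
The generating function of $\psi$ is
$$
\sum_{a\ge0}\psi(a)z^a=\frac{(1-z)(z^k-\rho^k)}{(1-z/\rho)(1-\rho z)} .
$$
Since $m-\zeta z/(1-z)^2=m(1-z/\rho)(1-\rho z)/(1-z)^2$, it follows that
$$
m\psi(a)-\zeta\sum_{j=1}^aj\,\psi(a-j)=m\big(1_{\{a\ge k\}}-\rho^k\big).\tag{7}
$$
Let $w(a)=\rho^{(k-a)_+}$, which is nondecreasing in $a$. We have $|\psi|\le w$, and $\psi$ is decreasing on $[-1,k-1]$ and on $[k,\infty)$. So the total variation of $\psi$ on $[-1,a]$ is at most $4w(a)$.

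Now define
$$
\mathcal A\psi(a)=(m-a)\psi(a)-\sum_{j=1}^a(\sigma(j)-1)\,\psi(a-j).
$$
For $j\le m$, the partial sums of $\sigma(j)-1-\zeta j$ are $O(j\log m)$. Summation by parts and (7) therefore give
$$
\big|\mathcal A\psi(a)-m(1_{\{a\ge k\}}-\rho^k)\big|\le Ca\,w(a)\log m,\qquad 0\le a\le m.\tag{8}
$$

Next, apply (5) to the parts other than ones. This gives the exact identity
$$
E_\mu\,\mathcal A\psi(a_1)=\sum_{j\le m}\ \sum_{l\mid j,\ l\ge2}l\sum_{\nu\in\mathsf P_{m-j}}\psi(a_1(\nu))\,\Delta_{j,l}(g^2)(\nu).
$$
Factor each difference of squares and use Cauchy–Schwarz to obtain
$$
\big(E_\mu\mathcal A\psi(a_1)\big)^2\le2D\,E_\mu\Big[m\psi(a_1)^2+\sum_{j\le a_1}\sigma(j)\psi(a_1-j)^2\Big]\le2D\,E_\mu\big[(m+a_1^2)\,w(a_1)^2\big].
$$
The last expectation is at most $2R^2E_\mu w(a_1)^2+2m^2b$. Combining this with (8), and using $D\le4m^2$, we have
$$
(x_k-\rho^k)^2\le Cm^{2\theta-1}(D+\log^2m)\,E_\mu w(a_1)^2+Cm^2b.\tag{9}
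$$

Write $E_\mu w(a_1)^2=\sum_{i=0}^k\gamma_ix_i$, where $\gamma_0=\rho^{2k}$ and $\gamma_i=(1-\rho^2)\rho^{2(k-i)}$ for $i\ge1$. These weights satisfy $\sum_i\gamma_i=1$ and $\sum_i\gamma_i\rho^i\le3\rho^k$. Since $x_i\le2\rho^i+2h$, we get $E_\mu w(a_1)^2\le8\max\{h,\rho^k\}$.

On the other hand, the left-hand side of (9) equals $h(\sqrt{x_k}+\rho^{k/2})^2$, which is at least $h\max\{h,\rho^k\}$. Hence,
$$
h\le Cm^{2\theta-1}(D+\log^2m)+Cm\sqrt b .
$$
The inequality $2m\sqrt b\le m^{-1}+m^3b$ completes the proof. ∎

**Lemma 2.** *For large $m$, $\ \kappa\le Cm^{5\theta-1}D+Cm^{-13/20}+Cm^5b$.*

*Proof.* If $k>R$, then $x(l,k)\le b$, $\log(1/q(k))\le3\sqrt m$, and $q(k)\le Ce^{-m^\theta}$ by (2). These terms contribute at most $Cm^{3/2}b+Cme^{-m^\theta}$ to $\kappa$.

For $k\le R$, use the elementary inequality $r\log r-r+1\le C(1+\log_+r)(\sqrt r-1)^2$ with $r=x(l,k)/q(k)$. By (6), $\log_+r\le Cm^\theta$. So these terms contribute at most
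$$
Cm^{\theta-1}\sum_{k\le R}\sum_{l\mid k}l\big(\sqrt{x(l,k)}-\sqrt{q(k)}\big)^2 .
$$
The triangle inequality in $\ell^2(\mathsf P_{m-k})$ gives $(\sqrt{x(l,k)}-\sqrt{x_k})^2\le\sum_\nu(\Delta_{k,l}\,g(\nu))^2$. Also, $(\rho^{k/2}-\sqrt{q(k)})^2\le Cm^{4\theta-1}$ by (6). Since $\sum_{k\le R}\sigma(k)\le R^2$, the double sum is at most
$$
3D+3R^2\big(h+Cm^{4\theta-1}\big)\le Cm^{4\theta}D+Cm^{6\theta}+Cm^5b,
$$
where we have used Lemma 1. Finally, $7\theta-1\le-13/20$. ∎

*Proof of Proposition 3.* Draw $\lambda^{(0)}\sim\mu$, and perform successive deletions. Let $\lambda^{(i)}$ be the remainder after $i$ deletions, let $m_i$ be its size, and put $\tau_i=\sum_{j<i}1/m_j$.

A *history* $\omega$ is a sequence of deleted rectangles $\langle l_1,k_1\rangle,\dots,\langle l_i,k_i\rangle$, and we also write $\omega$ for their union. Given $\lambda^{(0)}$, its probability is $v(\omega)=\prod_jl_j/m_{j-1}$ if $\omega\subset\lambda^{(0)}$, and zero otherwise. Thus, given the history, $\lambda^{(i)}$ has law $\mu_i\propto g(\omega+\cdot)^2$. Let $\kappa_i$, $D_i$ and $b_i$ be the quantities defined above, computed for $\mu_i$.

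Fix a large constant $m_*$. Let $S$ be the first $i$ such that either

- $m_i<m_*$, or
- $m_i<n^{1-\theta}$ and $\tau_i<m_i^{-1/2-\theta/2}$.

Say that the stop is *early* if $m_S\ge m_*$. The chain rule for relative entropy gives
$$
\mathrm{KL}(\mu\|\pi_n)=E\sum_{i<S}\kappa_i+E\,\mathrm{KL}(\mu_S\|\pi_{m_S}).\tag{10}
$$
We apply Lemma 2 to each $\kappa_i$, and bound the resulting terms in four steps.

*Step 1: the Dirichlet forms.* Fix $k$ and $\nu\in\mathsf P_{n-k}$. Let $\omega\subset\nu$ be a history with remaining size $m(\omega)=n-|\omega|$. By (5), its one-step extensions inside $\nu$ have total weight $v(\omega)(1-k/m(\omega))$. Summing over $\omega$ gives $\sum_{\omega\subset\nu}v(\omega)\,k/m(\omega)=1$.

The probability of $\omega$ is $v(\omega)\sum g(\omega+\cdot)^2/\sum g^2$, and the sum in the numerator cancels the normalizing constant in $D_i$. Therefore,
$$
E\sum_{i:\,m_i\ge1}\frac{D_i}{m_i}=\frac{1}{\sum g^2}\sum_{k}\sum_{l\mid k}l\sum_{\nu\in\mathsf P_{n-k}}\big(\Delta_{k,l}\,g(\nu)\big)^2\sum_{\omega\subset\nu}\frac{v(\omega)}{m(\omega)}=\frac{Q(g)}{\|g\|^2}.\tag{11}
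$$

*Step 2: the terms $m_i^{-13/20}$.* From any partition of $m$, the expected size of the deleted rectangle is
$$
\frac1m\sum_l\frac{l^2a_l(a_l+1)}2\ge\frac1{2m}\sum_l(la_l)^2\ge c\sqrt m,
$$
because there are at most $\sqrt{2m}$ distinct part sizes. Put $\Phi(m)=\sum_{j=1}^m\max\{j,m_*\}^{-23/20}$. A deletion at size $m\ge m_*$ decreases $\Phi$ by at least $cm^{-13/20}$ in expectation. Hence,
$$
E\sum_{i<S}m_i^{-13/20}\le C\Phi(n)\le Cm_*^{-3/20}.
$$

*Step 3: the terms $m_i^5b_i$.* A given rectangle of size $k$ contained in $\lambda^{(i)}$ is still contained in $\lambda^{(i+1)}$ with probability $1-k/m_i$. So $1\{\langle l,k\rangle\subset\lambda^{(i)}\}\,e^{k\tau_i}$ is a supermartingale.

Suppose that $i<S$, $m_i=m$ and $M(\lambda^{(i)})>m^{1/2+\theta}$. Since $M(\lambda^{(i)})\le L$, we must have $m<n^{1-\theta}$. Because $i<S$, this forces $\tau_i\ge m^{-1/2-\theta/2}$. Thus, one of the at most $m^2$ supermartingales with $k\le m$ reaches the level $\exp(m^{\theta/2})$. Each size $m$ is visited at most once, so the maximal inequality gives
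$$
E\sum_{i<S}m_i^5b_i\le\sum_{m\ge m_*}m^7\exp\big(-m^{\theta/2}\big).
$$

*Step 4: the final remainder.* The moves in $D$ connect $\mathsf P_m$, and every finite irreducible chain satisfies a logarithmic Sobolev inequality (Diaconis and Saloff-Coste, 1996). So, if $2\le m_S<m_*$, then $\mathrm{KL}(\mu_S\|\pi_{m_S})\le C(m_*)D_S/m_S$, and this term is covered by (11). If $m_S\le1$, the relative entropy is zero.

If the stop is early, we use $\mathrm{KL}(\mu_S\|\pi_{m_S})\le3\sqrt{m_S}=W/4$, where $W=12\sqrt{m_S}\,1\{\text{early}\}$. To control $W$, run the same deletions from $\lambda^{(0)}\sim\pi_n$. Then $(m_i)$ is a Markov chain, absorbed at $0$, which moves from $m$ to $m-k$ with probability $\sigma(k)q(k)/m$. By (2), there is a constant $C_1\ge1$ such that
$$
E\big[e^{\sqrt{m_i}-\sqrt{m_{i+1}}}\mid m_i=m\big]\le\frac Cm\sum_k\sigma(k)e^{-k/(2\sqrt m)}\le C_1 .
$$

Suppose that the stop is early with $m_S=m$, and put $m'=m^{1+\theta/2}<n$. Each $j<S$ with $m_j\le m'$ adds at least $1/m'$ to $\tau_S$, so there are fewer than $\sqrt m$ such indices. Consequently, the chain falls from some size $y>m'$ to $m$ within $\sqrt m+1$ steps. The probability of this is at most
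$$
\sum_{y>m'}C_1^{\sqrt m+1}e^{\sqrt m-\sqrt y}\le e^{-13\sqrt m},
$$
provided that $m_*$ is large. Thus, $E_{\pi_n}e^W\le1+\sum_{m\ge m_*}e^{-\sqrt m}$.

The relative entropy between the laws of the two deletion sequences is $\mathrm{KL}(\mu\|\pi_n)$. The variational inequality for entropy now gives
$$
E_\mu W\le\mathrm{KL}(\mu\|\pi_n)+\sum_{m\ge m_*}e^{-\sqrt m}.
$$

Substituting the four steps into (10), we find that
$$
\tfrac34\,\mathrm{KL}(\mu\|\pi_n)\le C(m_*)\,n^{5\theta}\frac{Q(g)}{\|g\|^2}+\epsilon(m_*),
$$
where $\epsilon(m_*)$ does not depend on $n$ or $g$, and tends to $0$ as $m_*\to\infty$. Choose $m_*$ so that $\epsilon(m_*)\le3/8$. ∎

## B Proof of Theorem 1

Take $\theta=\min\{\delta/7,1/20\}$, and put $t_*=n^{1/2+6\theta}$. For large $n$, Propositions 2 and 3 together show that
$$
\mathrm{KL}\big(g^2\pi_n/\|g\|^2\,\big\|\,\pi_n\big)\le t_*\frac{\mathcal E(g)}{\|g\|^2}+\frac12\tag{12}
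$$
for every nonzero $g\ge0$ that vanishes off $\mathsf G$. The passage from (12) to a mixing bound follows the spectral profile approach of Goel, Montenegro and Tetali (2006). Let $\|\cdot\|_1$ be the norm of $L^1(\pi_n)$.

**Lemma 3.** *Let $f$ have mean zero, with $\|f\|_1\le2$ and $0<V:=\|f\|^2\le p(n)$. Then, for large $n$,*
$$
\|(TK)^Jf\|^2\le V\Big(1-\frac{c\log(e+V)}{t_*}\Big).
$$

*Proof.* Define $\varepsilon$ by $\|(TK)^Jf\|^2=(1-\varepsilon)V$, and note that $\mathcal E(f)\le\varepsilon V$. Since $\log(e+V)\le C\sqrt n\le Ct_*$, we may assume that $\varepsilon$ is smaller than a fixed small constant.

Let $s$ be a median of $f$, so that $|s|\le4$ and $s^2\le2V$. One of the two functions $(f-s)_\pm$, call it $F$, has $\|F\|^2\ge V/2$. By Proposition 4,
$$
\|F1_{\mathsf G^c}\|^2\le2\|f1_{\mathsf G^c}\|^2+2s^2\pi_n(\mathsf G^c)\le C(\varepsilon+n^{-2})V .
$$
Therefore, $g=F1_{\mathsf G}$ satisfies
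$$
\|g\|^2\ge V/4,\qquad\|g\|_1\le6,\qquad\mathcal E(g)\le2\mathcal E(F)+2\|F1_{\mathsf G^c}\|^2\le C(\varepsilon+n^{-2})V .
$$

The support of $g$ has probability at most $1/2$, so the left-hand side of (12) is at least $\log2$. By Jensen's inequality, it is also at least $\log(\|g\|^2/\|g\|_1^2)\ge\log(V/144)$. Since $\log2>1/2$, (12) yields
$$
c\log(e+V)\le t_*(\varepsilon+n^{-2}).
$$
The lemma follows because $t_*n^{-2}\to0$. ∎

*Proof of Theorem 1.* First, let $n$ be large. Applying Lemma 3 with $V=1$ shows that the squared norm of $(TK)^J$ on the mean-zero functions is at most $1-c/t_*$. This proves the eigenvalue bound.

Next, let $u_t$ be the density of $(TK)^t(\lambda,\cdot)$ with respect to $\pi_n$, and put $f_t=T(u_t-1)$. Since $K$ and $T$ are symmetric, $f_{t+1}=TKf_t$. Moreover, $\|f_t\|_1\le2$, and $\|f_t\|^2=\chi^2_\lambda(t)$ is nonincreasing and at most $p(n)$.

By Lemma 3, as long as $\chi^2_\lambda\ge e$, each block of $J$ steps multiplies $\log\chi^2_\lambda$ by at most $1-c/t_*$. Initially, $\log\chi^2_\lambda\le3\sqrt n$. Hence, $\chi^2_\lambda\le e$ after $Ct_*\log n$ steps. From then on, each block multiplies $\chi^2_\lambda$ by at most $1-c/t_*$. Since $t_*\log n\le Cn^{1/2+\delta}$, the stated bound follows.

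For each of the finitely many remaining values of $n$, all entries of $K^2$ are positive, because the identity commutes with every permutation. So $K$, and hence $TK$, has norm less than one on the mean-zero functions. These cases are covered by increasing $C_\delta$. ∎
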